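\documentclass[12pt]{article}

\usepackage{amsthm, amssymb, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}

\newcommand{\dist}{\operatorname{dist}}

\title{Almost linear recoloring of\\ degenerate bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R_k(G)$ be the graph on the $k$-colorings of a graph $G$ in which an edge corresponds to recoloring one vertex.
We use multiphase list recoloring, in the spirit of Dvo\v{r}\'ak and Feghali, to prove that for every fixed $d$ and every $d$-degenerate bipartite graph $G$ with $n$ vertices, $R_{d+4}(G)$ has diameter $n^{1+o(1)}$ and $R_{d+3}(G)$ has diameter $O(n^{3/2})$.
With $d+2$ colors, a quadratic number of steps can be necessary.
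\end{abstract}

\section{Introduction}

Once a graph has enough colors for any of its colorings to be changed into any other one vertex at a time, how many further colors does it take to make the change fast?
The length of such a transformation is a lower bound on the mixing time of the Glauber dynamics, and it is among the most studied parameters in combinatorial reconfiguration; see the surveys~\cite{He13,nishimura}.

All colorings in this paper are proper, and a \emph{$k$-coloring} uses colors from the set $[k]=\{1,\ldots,k\}$.
The vertices of the \emph{reconfiguration graph} $R_k(G)$ are the $k$-colorings of $G$, and its edges join colorings that disagree on a single vertex.
A graph is \emph{$d$-degenerate} if its vertices can be ordered so that each has at most $d$ earlier neighbors.
For such a graph with $n$ vertices, $R_k(G)$ is connected when $k\ge d+2$, and Cereceda~\cite{cereceda} conjectured that its diameter is then $O(n^2)$.
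This would be best possible for $k=d+2$, as shown by Bonamy et al.~\cite{BJLPP14}.
The known general upper bounds are as follows.

\begin{theorem}[Bousquet and Perarnau~\cite{BP}]\label{thm:BP}
For a $d$-degenerate $n$-vertex graph $G$ and $k\ge 2d+2$, the diameter of $R_k(G)$ is at most $(d+1)n$.
\end{theorem}

\begin{theorem}[Bousquet and Heinrich~\cite{BH}]\label{thm:BH}
Fix $d$ and $k\ge d+2$. For a $d$-degenerate $n$-vertex graph $G$, the diameter of $R_k(G)$ is $O\bigl(n^{\lceil (d+1)/(k-d-1)\rceil}\bigr)$.
\end{theorem}

Thus, when $k-d$ is a constant, the exponent grows linearly with $d$.
The truth is expected to be very different.

\begin{conjecture}[Bartier et al.~\cite{BBFHMP}; see also~\cite{cranston}]\label{conj:linear}
For every $d$, if $G$ is a $d$-degenerate $n$-vertex graph and $k\ge d+3$, then $R_k(G)$ has diameter $O_d(n)$.
\end{conjecture}

Linear bounds below the range of Theorem~\ref{thm:BP} are known for graphs of treewidth two~\cite{BBH}, for chordal graphs of bounded maximum degree when $k\ge d+4$~\cite{BB}, and for several classes of planar graphs~\cite{DF,BBFHMP,cranston}.
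Feghali~\cite{feghali} obtained an almost linear bound when the maximum average degree is at most $k-1-\varepsilon$; for recent work under hypotheses of this type, see~\cite{ZL,mad}.
The maximum average degree of a $d$-degenerate graph can be arbitrarily close to $2d$, even if the graph is bipartite, so these results do not cover $d$-degenerate bipartite graphs with $k$ close to $d$.
As far as we know, Theorem~\ref{thm:BH} is the best published bound for them, apart from the planar case~\cite{BH}.
We reduce the exponent to $1+o(1)$.

\begin{theorem}\label{thm:four}
For every $d$ there exists $C$ such that if $G$ is a $d$-degenerate bipartite graph on $n\ge 2$ vertices and $k\ge d+4$, then $R_k(G)$ has diameter at most $n\cdot 2^{C\sqrt{\log n}}$.
\end{theorem}

For the number of colors in Conjecture~\ref{conj:linear}, we obtain a weaker bound, whose exponent is still independent of $d$ and smaller than two.

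\begin{theorem}\label{thm:three}
For every $d$ there exists $C$ such that if $G$ is a $d$-degenerate bipartite graph on $n$ vertices and $k\ge d+3$, then $R_k(G)$ has diameter at most $Cn^{3/2}$.
\end{theorem}

A bipartite version of the example from~\cite{BJLPP14} shows that one cannot go further.

\begin{observation}\label{obs:two}
For every $d\ge 1$ and $m\ge 6$, there exists a $d$-degenerate bipartite graph $G$ on $m+2d-2$ vertices such that $R_{d+2}(G)$ has diameter at least $(m^2-1)/8-m$.
\end{observation}

Hence, for every $d\ge1$, the least number of colors that guarantees subquadratic diameter for $d$-degenerate bipartite graphs is exactly $d+3$.
Let us stress that we do not prove Conjecture~\ref{conj:linear}.
Our results concern only bipartite graphs, and for these, Theorem~\ref{thm:four} falls short of the conjecture by one color and by a factor of $n^{o(1)}$.

\section{The proof idea}

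Let $G$ be a graph with a fixed ordering $v_1,\ldots,v_n$ of its vertices.
The earlier neighbors of a vertex $v$ are its \emph{parents}, the later ones are its \emph{children}, and $p(v)$ is the number of parents of $v$.
Given a set $L(v)$ of colors for each vertex $v$, an \emph{$L$-coloring} is a coloring in which each $v$ receives a color from $L(v)$.
We prove the following statement, which bounds the number of recolorings of each individual vertex.

\begin{theorem}\label{thm:list}
For every $k$ there exists $C$ with the following property.
Let $G$ be a bipartite graph with ordered vertices $v_1,\ldots,v_n$, where $n\ge2$, and let $L(v)\subseteq[k]$ for each vertex $v$.
Any $L$-coloring of $G$ can be transformed to any other, through $L$-colorings, so that each vertex is recolored
\begin{itemize}
\item[(a)] at most $2^{C\sqrt{\log n}}$ times, if $|L(v)|\ge p(v)+4$ for every $v$; and
\item[(b)] at most $C\sqrt n$ times, if $|L(v)|\ge p(v)+3$ for every $v$.
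\end{itemize}
\end{theorem}

\begin{proof}[Proof of Theorems~\ref{thm:four} and~\ref{thm:three}]
By Theorem~\ref{thm:BP}, we can assume that $k\le 2d+1$.
Order the vertices so that each has at most $d$ parents, and apply Theorem~\ref{thm:list} with all lists equal to $[k]$.
\end{proof}

Our starting point is the method that Dvo\v{r}\'ak and Feghali~\cite{DF} devised for planar graphs.
They divide the recoloring into two phases, each with its own list assignment.
The whole course of the recoloring, called a \emph{trajectory}, is first fixed on a subgraph and then lifted to the rest of the graph.
The lists are reduced near the boundary of the part being processed, which keeps it from interfering with the other parts.
At the end of their paper, they suggest using more phases.
We do so, with the degeneracy ordering taking over the role of the plane drawing.

The obvious way to lift a trajectory to one more vertex $v$ is to move $v$ just before a parent takes its color.
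This creates new moments at which something happens, the children of $v$ have to react to those as well, and the number of phases grows along the ordering.
In a bipartite graph with parts $A$ and $B$, this can be avoided.
We go through the colors cyclically.
When it is the turn of a color $\theta$, the vertices of $A$ leave $\theta$, and then the vertices of $B$ may enter $\theta$.
A vertex of $A$ is always out of the way in time.
A vertex of $B$ can enter a color as soon as its parents release it, and by looking ahead, as in~\cite{BP}, it can pick one that survives.
No new moments are needed.

There is a catch: at the very beginning, a vertex of $B$ may sit on a color that a parent is about to take.
Therefore, we start from colorings resembling the greedy one, which we call \emph{settled}, and we let the lists grow from phase to phase.
A vertex joins in shortly before its color appears in the lists of its parents, and this gives it time to prepare.
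The same device confines the recoloring to a small region.
We let the lists shrink with the distance from the place where a change is needed, and after $4k$ edges nothing moves.
(A buffer with a similar purpose is used for chordal graphs in~\cite{BB}.)

It remains to get from an arbitrary coloring to a settled one.
Following Bousquet and Heinrich~\cite{BH} and Feghali~\cite{feghali}, we work from $v_n$ towards $v_1$, keeping the processed vertices greedily colored.
Unfortunately, a change at one vertex can alter the greedy coloring of all later vertices.
For part (b), we simply process $\sqrt n$ vertices at a time.
For part (a), we stop the changes from spreading by forbidding one color at certain vertices.
These restrictions are renewed on a hierarchy of time scales, much as in dynamic data structures~\cite{BS,barba}.
The restrictions from different scales are placed at different distances, so that no vertex ever loses two colors.

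\section{Preliminaries}

From now on, $G$ is a graph with ordered vertices $v_1,\ldots,v_n$, and $L(v)\subseteq[k]$ satisfies $|L(v)|\ge p(v)+3$ for every vertex $v$.
In particular, $k\ge3$.
For $X\subseteq V(G)$, let $\dist(X,v)$ be the least length of a path from $X$ to $v$ in which each vertex is a parent of the next one, or $\infty$ if there is no such path.
If $u$ is a parent of $v$, then $\dist(X,v)\le\dist(X,u)+1$.
Since each vertex has fewer than $k$ parents, we have the following.

\begin{observation}\label{obs:few}
For every vertex $v$, every positive integer $R$, and every family of pairwise disjoint subsets of $V(G)$, at most $k^R$ sets $X$ of the family satisfy $\dist(X,v)<R$.
\end{observation}

A vertex $v$ is \emph{settled} in an $L$-coloring $\varphi$ if for every $c$ with $\varphi(v)\le c\le k$,
$$|L(v)\cap[c]|\ge 3+|\{u:\text{$u$ is a parent of $v$ and $\varphi(u)\le c$}\}|.$$

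\begin{observation}\label{obs:greedy}
If at most $|L(v)|-p(v)-3$ colors of $L(v)$ are greater than $\varphi(v)$ and appear on no parent of $v$, then $v$ is settled in $\varphi$.
\end{observation}
\begin{proof}
Let $c\ge\varphi(v)$, and let $x$ be the number of parents of $v$ whose color is at most $c$.
The list of $v$ contains at most $(p(v)-x)+(|L(v)|-p(v)-3)$ colors greater than $c$, and thus at least $x+3$ other colors.
\end{proof}

Suppose now that $G$ is bipartite, with parts $A$ and $B$.
A \emph{sweep} consists of $k$ \emph{steps}, labeled $1,\ldots,k$ in order, and each step consists of two \emph{halves}.
We consider a finite sequence of sweeps indexed by consecutive integers.
A \emph{moment} is the beginning or the end of a half.
The moment between two consecutive sweeps belongs to both of them.
A \emph{trajectory} of an induced subgraph $H$ of $G$ assigns an $L$-coloring of $H$ to each moment, so that in every step with label $\theta$,
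\begin{itemize}
\item in the first half, only vertices of $A$ that have color $\theta$ can change their color, and
\item in the second half, only vertices of $B$ can change their color, and only to $\theta$.
\end{itemize}
The vertices that change during one half form an independent set, so they can be recolored one by one with all intermediate colorings proper.
Each vertex is recolored at most $k$ times per sweep.

\section{Lifting trajectories}

In this section, $G$ is bipartite with parts $A$ and $B$.
We begin by lifting a trajectory to a single vertex.
Suppose a trajectory of $G[\{v_1,\ldots,v_{\ell-1}\}]$ is given, and let $v=v_\ell$.
A color is \emph{free} for $v$ at some moment if it belongs to $L(v)$ and no parent of $v$ has it at that moment.

\begin{lemma}\label{lem:lift}
In this situation, let $s<e$ be indices of sweeps, let $a$ and $a'$ be colors, and let $q_s,\ldots,q_e$ be integers. Suppose that
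\begin{itemize}
\item[(i)] $a$ is free for $v$ at all moments of the sweeps $\tau\le s$, and $a'$ is free for $v$ at all moments of the sweeps $\tau\ge e$; and
\item[(ii)] for $s\le\tau\le e$, at each moment of the sweep $\tau$, at least two colors of $[q_\tau]$ are free for $v$.
\end{itemize}
Then the trajectory extends to $G[\{v_1,\ldots,v_\ell\}]$ so that $v$ has color $a$ until the sweep $s$ begins, $v$ has color $a'$ once the sweep $e$ has ended, and the following holds.
If $v$ has color $c$ at a moment of a sweep $\tau$ with $s\le\tau\le e$, then $(\tau,c)=(s,a)$, or $(\tau,c)=(e,a')$, or $c\le q_{\tau'}$ for some $\tau'\in\{s,\ldots,e\}$ with $|\tau'-\tau|\le1$.
\end{lemma}
\begin{proof}
Suppose first that $v\in A$, and thus the parents of $v$ belong to $B$.
In each sweep $\tau$ with $s\le\tau<e$, whenever the label of a step equals the current color of $v$, we use the first half of the step to give $v$ a different free color from $[q_\tau]$.
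Such a color exists by (ii).
In the sweep $e$, at the first step whose label equals the current color of $v$, we use the first half to give $v$ the color $a'$, which it then keeps.

The parents of $v$ do not change during the first halves, so these recolorings create no conflict.
A parent can take a color $\theta$ only in the second half of a step with label $\theta$.
At that time, either $v$ does not have color $\theta$, or $v$ is resting on $a$ or $a'$ and (i) applies.
Hence, we obtain a trajectory.
The vertex $v$ leaves $a$ during the sweep $s$, and a color that it takes in a sweep $\tau<e$ is left in the sweep $\tau$ or $\tau+1$, unless $v$ keeps it as its final color $a'$ in the sweep $e$.
This gives the last claim.

Suppose now that $v\in B$, and thus the parents of $v$ belong to $A$.
Number all steps of all sweeps consecutively, and let $\theta(t)$ be the label of the step $t$.
Say that a color is \emph{open at $t$} if it is free for $v$ both before and after the first half of the step $t$.
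We look for colors $y_t$ such that $y_t$ is open at $t$ and $y_{t+1}\in\{y_t,\theta(t)\}$.
The vertex $v$ will have color $y_t$ during the first half of the step $t$ and will change to $y_{t+1}$ in the second half.
In the step $t$, the only color that the parents of $v$ can leave is $\theta(t)$. Therefore,
\begin{itemize}
\item[($\ast$)] a color different from $\theta(t)$ that is free after the first half of the step $t$ is open at $t$.
\end{itemize}

We choose the colors backwards.
Let $t_0$ be the step of the sweep $e$ with label $a'$, and let $y_t=a'$ for all $t>t_0$, including the value of $t$ that follows the last step.
By (i), this color stays free from the sweep $e$ on.
Suppose that $t\le t_0$ and that $y_{t+1}$ has been chosen and is free at the end of the step $t$.
Let $\tau$ be the sweep containing $t$.
\begin{itemize}
\item If $y_{t+1}\ne\theta(t)$, then let $y_t=y_{t+1}$. This color is open at $t$ by ($\ast$).
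\item If $y_{t+1}=\theta(t)$ and $\tau>s$, then let $y_t$ be a color of $[q_\tau]\setminus\{\theta(t)\}$ that is free after the first half of the step $t$.
It exists by (ii), and it is open at $t$ by ($\ast$).
\item If $y_{t+1}=\theta(t)$ and $\tau=s$, then let $y_{t'}=a$ for all $t'\le t$, and stop.
The color $a$ is open at all these steps by (i).
\end{itemize}
Every label occurs in the sweep $s$, so the last case is eventually reached, and we obtain a trajectory.
A color chosen by the second rule in a sweep $\tau$ is held by $v$ only since the previous step with that label, that is, only within the sweeps $\tau-1$ and $\tau$.
This gives the last claim.
\end{proof}

We now show that two colorings in which the later vertices are settled can be transformed to one another quickly and locally.

\begin{lemma}\label{lem:local}
Let $i,b\ge0$ be integers with $i+b\le n$, and let $X=\{v_{i+1},\ldots,v_{i+b}\}$.
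Let $\varphi$ and $\psi$ be $L$-colorings of $G$ that agree on $v_1,\ldots,v_i$, and suppose that $v_{i+b+1},\ldots,v_n$ are settled in both.
Let $D=X\cup\{v:\varphi(v)\neq\psi(v)\}$.
Then $\varphi$ can be transformed to $\psi$ through $L$-colorings so that each vertex $v$ is recolored
\begin{itemize}
\item at most $k(8k+2b+1)$ times,
\item at most $8k^2$ times if $\dist(X,v)\ge 4k$, and
\item not at all if $\dist(D,v)\ge4k$.
\end{itemize}
\end{lemma}
\begin{proof}
We use the sweeps $-T,\ldots,T$, where $T=4k+b$.
Let $\lambda_\tau=\varphi$ for $\tau\le0$ and $\lambda_\tau=\psi$ for $\tau>0$.
For a vertex $v$ and a sweep $\tau$, let $m(v,\tau)$ be the largest of the three numbers
$$0,\qquad 4k-\max\{\dist(X,v),|\tau|-b\},\qquad 4k-\max\{\dist(D,v),|\tau|\}.$$
The following properties are immediate.
\begin{itemize}
\item[(Ma)] If $u$ is a parent of $v$, then $m(u,\tau)\le m(v,\tau)+1$.
\item[(Mb)] As a function of $\tau$, the value $m(v,\tau)$ is non-decreasing on $[-T,0]$, is non-increasing on $[0,T]$, and changes by at most one between consecutive sweeps.
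\item[(Mc)] We have $m(v,-T)=m(v,T)=0$ and $m(v,0)=\max\{0,4k-\dist(D,v)\}$. If $v\in X$ and $|\tau|\le b$, then $m(v,\tau)=4k$.
\end{itemize}

We construct a trajectory from $\varphi$ to $\psi$ by adding the vertices $v_1,\ldots,v_n$ in order, maintaining the following invariant for each vertex $v$ already added.
\begin{itemize}
\item[(I)] If $v$ has a color $c\ne\lambda_\tau(v)$ at a moment of the sweep $\tau$, then $4\lambda_\tau(v)\le m(v,\tau)+3$ and $4c\le m(v,\tau)+1$.
\end{itemize}
The vertices $v_1,\ldots,v_i$ keep their colors, and thus they satisfy (I).

Next, consider $v=v_{i+j}$ with $1\le j\le b$.
We apply Lemma~\ref{lem:lift} with $s=-j$, $e=j$, $a=\varphi(v)$, $a'=\psi(v)$, and $q_\tau=k$.
Each parent $u$ of $v$ has color $\varphi(u)$ throughout the sweeps $\tau\le -j$ and color $\psi(u)$ throughout the sweeps $\tau\ge j$, which gives (i).
The condition (ii) holds since $|L(v)|\ge p(v)+2$.
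The invariant follows from (Mc).

Finally, let $v$ be one of the remaining vertices, so that $v$ is settled in both $\varphi$ and $\psi$.
Consider a moment of a sweep $\tau$, and write $m=m(v,\tau)$ and $\lambda=\lambda_\tau$.
We claim the following.
\begin{itemize}
\item[(1)] If $m\le4\lambda(v)-3$, then $\lambda(v)$ is free for $v$.
\item[(2)] If $m\ge4\lambda(v)-3$, then at least two colors of $[\lfloor m/4\rfloor]$ are free for $v$.
\end{itemize}
For (1), let $u$ be a parent of $v$ whose current color is $c$.
If $c=\lambda(u)$, then $c\ne\lambda(v)$, since $\lambda$ is proper.
Otherwise, (I) and (Ma) give $4c\le m(u,\tau)+1\le m+2<4\lambda(v)$.

For (2), let $q=\lfloor m/4\rfloor$, and note that $\lambda(v)\le q+1$.
If $q=k$, then the claim follows from $|L(v)|\ge p(v)+2$, so suppose that $q<k$.
Let $u$ be a parent of $v$ whose current color is at most $q$.
Either this color is $\lambda(u)$, or (I) and (Ma) give
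$$4\lambda(u)\le m(u,\tau)+3\le m+4\le 4q+7.$$
In both cases, $\lambda(u)\le q+1$.
Since $v$ is settled in $\lambda$, the number of parents with this property is at most $|L(v)\cap[q+1]|-3\le|L(v)\cap[q]|-2$.
This proves (2).

If $m(v,0)\le4\varphi(v)-3$, then $v\notin D$ by (Mc), and thus $\varphi(v)=\psi(v)$.
By (Mb) and (1), this color is free at all moments, and we never recolor $v$.
In particular, this is the case when $\dist(D,v)\ge4k$.

Otherwise, we have $m(v,0)>4\varphi(v)-3$ and $m(v,0)>4\psi(v)-3$; indeed, either $\varphi(v)=\psi(v)$ or $m(v,0)=4k$.
By (Mb) and (Mc), there exist $s<0<e$ such that
$$m(v,s)=4\varphi(v)-3\qquad\text{and}\qquad m(v,e)=4\psi(v)-3.$$
By (Mb), the assumption of (1) holds for $\tau\le s$ and for $\tau\ge e$, and the assumption of (2) holds for $s\le\tau\le e$.
Hence, Lemma~\ref{lem:lift} applies with $a=\varphi(v)$, $a'=\psi(v)$, and $q_\tau=\lfloor m(v,\tau)/4\rfloor$.
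If $v$ has a color $c\ne\lambda_\tau(v)$ during a sweep $\tau$ of the resulting trajectory, then $s\le\tau\le e$ and $4c\le m(v,\tau')$ for some $\tau'$ with $|\tau'-\tau|\le1$.
Together with (Mb), this gives (I).

There are $8k+2b+1$ sweeps, which proves the first bound.
If $\dist(X,v)\ge4k$ and $v$ is recolored at all, then it was handled in the previous paragraph.
In this case $m(v,\tau)=0$ whenever $|\tau|\ge4k$, while $m(v,s)$ and $m(v,e)$ are positive.
Thus $v$ is recolored in fewer than $8k$ sweeps, which proves the second bound.
\end{proof}

\section{Slowly changing settled colorings}

The argument of this section does not require $G$ to be bipartite.
Let $r=\lceil\sqrt{\log_2(n+1)}\,\rceil$ and $w=2^r$, so that $w^r\ge n+1$.
For $1\le j\le r$, partition the set $\{0,1,\ldots,w^r-1\}$ into intervals of $w^j$ consecutive integers, called the \emph{intervals of level $j$}.
Let $J_j(i)$ be the interval of level $j$ containing $i$.
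For an interval $J$, let $X_J=\{v_i:i\in J,\ 1\le i\le n\}$.

\begin{lemma}\label{lem:slow}
Suppose that $|L(v)|\ge p(v)+4$ for every $v$, and let $\alpha$ be an $L$-coloring of $G$.
There exist $L$-colorings $\varphi_0,\ldots,\varphi_n$ of $G$ such that
\begin{itemize}
\item[(Sa)] $\varphi_i$ agrees with $\alpha$ on $v_1,\ldots,v_i$, and $v_{i+1},\ldots,v_n$ are settled in $\varphi_i$;
\item[(Sb)] $\varphi_0$ does not depend on $\alpha$; and
\item[(Sc)] if $J$ is an interval of level $j$ and $\dist(X_J,v)\ge jk$, then $\varphi_i(v)$ is the same for all $i\in J$ with $i\le n$.
\end{itemize}
\end{lemma}
\begin{proof}
For $j\in[r]$ and $c\in[k]$, let $\rho(j,c)=jk-c+1$, so that $(j-1)k<\rho(j,c)\le jk$.
We say that $c$ is \emph{banned} for $v$ at time $i$ if
$$\dist(X_{J_j(i)},v)=\rho(j,c)\quad\text{for some $j\in[r]$.}$$
The left-hand side is non-increasing in $j$, while the ranges of $\rho(j,\cdot)$ are disjoint and increase with $j$.
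Hence, for given $v$ and $i$, the equality holds for at most one pair $(j,c)$, and at most one color is banned.

To define $\varphi_i$, color $v_1,\ldots,v_i$ according to $\alpha$.
Then go through $v_{i+1},\ldots,v_n$ in order, and give each vertex the largest color of its list that appears on none of its parents and is not banned for it at time $i$.
Observation~\ref{obs:greedy} gives (Sa).
The bans do not depend on $\alpha$, which gives (Sb).

Let $J$ be an interval of level $j$.
Since $\rho(j,c)\le jk$ for every $c$, the condition (Sc) is implied by the following claim:
\emph{if $\dist(X_J,v)\ge\rho(j,c)$, then either $\varphi_i(v)=c$ for all $i\in J$ with $i\le n$, or for none of them.}
We prove the claim by induction along the ordering of the vertices, and for a fixed vertex, by downward induction on $c$.

Let $v=v_\ell$.
Since $\rho(j,c)\ge1$, we have $\ell\notin J$.
If $\ell$ is smaller than the elements of $J$, then $\varphi_i(v)=\alpha(v)$ for all relevant $i$.
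Hence, we can assume that $\ell$ is greater than the elements of $J$.
Then for $i\in J$, we have $\varphi_i(v)=c$ if and only if $c\in L(v)$ and
\begin{itemize}
\item $\varphi_i(v)$ is none of the colors $c+1,\ldots,k$,
\item no parent of $v$ has color $c$ in $\varphi_i$, and
\item $c$ is not banned for $v$ at time $i$.
\end{itemize}
If $\dist(X_J,v)=\rho(j,c)$, then the third condition fails for all $i\in J$, and we are done.
Suppose that $\dist(X_J,v)>\rho(j,c)$.
We show that none of the three conditions depends on $i\in J$.

For the first one, this follows by induction, since $\rho(j,c')<\rho(j,c)$ for $c'>c$.
For the second one, it also follows by induction, since every parent $u$ of $v$ satisfies $\dist(X_J,u)\ge\rho(j,c)$.
For the third one, consider a level $j'$.
If $j'\ge j$, then the interval $J_{j'}(i)$ is the same for all $i\in J$.
If $j'<j$, then $J_{j'}(i)\subseteq J$, and thus
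$$\dist(X_{J_{j'}(i)},v)\ge\dist(X_J,v)>\rho(j,c)>\rho(j',c),$$
so this level never bans $c$.
\end{proof}

\section{Bounding the diameter}

It remains to combine Lemmas~\ref{lem:local} and~\ref{lem:slow}.

\begin{proof}[Proof of Theorem~\ref{thm:list}]
In both parts, we transform an arbitrary $L$-coloring $\alpha$ to a coloring $\varphi_0$ that does not depend on $\alpha$.
This suffices, since such transformations can be reversed.

For (a), let $\varphi_n=\alpha,\varphi_{n-1},\ldots,\varphi_0$ be the colorings from Lemma~\ref{lem:slow}.
For $i=n,\ldots,1$, we transform $\varphi_i$ to $\varphi_{i-1}$ using Lemma~\ref{lem:local} with $X=\{v_i\}$, which is possible by (Sa).
This recolors each vertex at most $k(8k+3)\le9k^2$ times.
Charge this transformation to the interval $J$ of the lowest level $j$ that contains both $i-1$ and $i$.
By (Sc), every vertex $u$ of the set $D$ from Lemma~\ref{lem:local} satisfies $\dist(X_J,u)<jk$.
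Consequently, a vertex $v$ is recolored in this transformation only if $\dist(X_J,v)<(r+4)k$.

By Observation~\ref{obs:few}, for a given vertex $v$, at most $k^{(r+4)k}$ intervals of each level satisfy this inequality.
Moreover, fewer than $w$ transformations are charged to any interval.
In total, $v$ is recolored at most
$$9k^2\cdot r\cdot 2^r\cdot k^{(r+4)k}$$
times.
Since $r=O(\sqrt{\log n})$, this is at most $2^{C\sqrt{\log n}}$ for a constant $C$ depending only on $k$.

For (b), let $\varphi_i$ agree with $\alpha$ on $v_1,\ldots,v_i$, and color $v_{i+1},\ldots,v_n$ in order, each by the largest color of its list that appears on none of its parents.
These vertices are settled in $\varphi_i$ by Observation~\ref{obs:greedy}.
Let $b=\lceil\sqrt n\,\rceil$, and split the ordering into at most $b$ blocks of at most $b$ consecutive vertices.
For each block $X=\{v_{i+1},\ldots,v_{i'}\}$, starting with the last one, we transform $\varphi_{i'}$ to $\varphi_i$ using Lemma~\ref{lem:local}.
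By Observation~\ref{obs:few}, a given vertex $v$ satisfies $\dist(X,v)<4k$ for at most $k^{4k}$ blocks.
Thus, $v$ is recolored at most
$$8k^2b+k^{4k}\cdot k(8k+2b+1)=O_k(\sqrt n)$$
times.
\end{proof}

Let us now give the lower bound.
We use the standard height function of a $3$-coloring; see~\cite{CHJ}.

\begin{proof}[Proof of Observation~\ref{obs:two}]
Let $k=d+2$.
Take a path $x_1\ldots x_m$ and vertices $a_c$ and $b_c$ for $4\le c\le k$.
Join $a_c$ to $b_{c'}$ whenever $c\ne c'$, join each $a_c$ to all $x_i$ with $i$ even, and join each $b_c$ to all $x_i$ with $i$ odd.
The resulting graph $G$ is bipartite, and an ordering that ends with $x_1,\ldots,x_m$ shows that it is $d$-degenerate.
Let $\alpha$ give the color $c$ to $a_c$ and $b_c$, and let $\alpha(x_i)\in\{1,2,3\}$ be congruent to $i$ modulo $3$.

Say that a coloring is \emph{full} if each of the colors $1$, $2$, and $3$ appears on a vertex $x_i$ with $i$ even and on one with $i$ odd.
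The coloring $\alpha$ is full, and a $2$-coloring $\beta$ of $G$ is not.
In a full coloring that agrees with $\alpha$ outside of the path, each of the vertices $a_c$ and $b_c$ sees all colors other than its own, and each vertex of the path sees all of the colors $4,\ldots,k$.
Hence, every transformation from $\alpha$ to $\beta$ starts by recoloring only the path, using only the colors $1$, $2$, and $3$, until the coloring ceases to be full.

During this initial part, we maintain integers $h_1,\ldots,h_m$ such that $h_i$ is congruent to the color of $x_i$ modulo $3$ and $|h_{i+1}-h_i|=1$.
At the start, $h_i=i$.
When $x_i$ is recolored, its neighbors in the path have the same color and thus the same value $h$, and we replace $h_i$ by $2h-h_i$.
This changes $h_i$ by two.

At the end of the initial part, one of the three colors is missing from the vertices of one parity.
The values at consecutive vertices of this parity differ by $0$ or $2$, and any three numbers $z$, $z+2$, $z+4$ cover all residues modulo $3$.
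Hence, these vertices have at most two distinct values, and there exists an integer $y$ such that $|h_i-y|\le2$ for all $i$.
Therefore,
$$\sum_{i=1}^m|h_i-i|\ge\sum_{i=1}^m|i-y|-2m\ge\frac{m^2-1}{4}-2m,$$
and the number of recolorings is at least half of this quantity.
\end{proof}

The two losses in Theorem~\ref{thm:four} both come from Lemma~\ref{lem:slow}.
The bans use up one color, and the hierarchy of intervals produces the factor $2^{C\sqrt{\log n}}$.
We do not know how to avoid either of them, and Conjecture~\ref{conj:linear} remains open even for bipartite graphs.

On the other hand, bipartiteness enters only through Lemma~\ref{lem:lift}, which is used only to prove Lemma~\ref{lem:local}.
A positive answer to the following question would therefore extend Theorem~\ref{thm:four} to all degenerate graphs.

\begin{question}
Does Lemma~\ref{lem:local} with $b\le1$ hold for graphs that are not bipartite, if the bounds on the number of recolorings and the distance $4k$ are replaced by other functions of $k$?
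\end{question}

\end{document}
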